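\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spr}{spr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}

\title{The lengths of spectral gaps of the Maxwell and Lam\'e operators
in isotropic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Maxwell operator in $\R^3$ with scalar coefficients having
two bounded derivatives. It is proved that a spectral gap at frequency
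$\omega$ has width $O(1/\omega)$, with an explicit constant. No assumption
is made on the contrast or on the behaviour of the rays, and periodicity is
not needed. The same rate is obtained for isotropic elasticity.
\end{abstract}

\section*{Introduction}

Let the space $\R^3$ be filled with an isotropic medium of permittivity
$\eps$ and permeability $\mu$. Throughout the paper these are measurable
scalar functions such that
\begin{equation}
\label{01}
0<c_0\le \eps(x),\ \mu(x)\le c_1<\infty,\qquad x\in\R^3 .
\end{equation}
The frequencies of electromagnetic waves in the medium form the spectrum of
the Maxwell operator
\begin{equation}
\label{02}
\M\begin{pmatrix}E\\ H\end{pmatrix}
=\begin{pmatrix} i\eps^{-1}\rot H\\ -i\mu^{-1}\rot E\end{pmatrix}.
\end{equation}
By a \emph{gap} we mean a connected component $(\omega_-,\omega_+)$ of
$(0,\infty)\setminus\sigma(\M)$. Periodic media with gaps exist, see
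\cite{Fi}. Our subject is the size of the gaps at high frequencies.

A Schr\"odinger operator with a smooth periodic potential in dimension two
or higher has finitely many gaps. This is the Bethe--Sommerfeld conjecture,
proved in all dimensions by L.~Parnovski \cite{Pa} and extended to general
lower order perturbations in \cite{PS}. P.~Kuchment
\cite[Conjecture 7.8]{Ku} proposed the same statement for the periodic
Maxwell operator, where the principal symbol has variable coefficients.
M.~Vorobets \cite{Vo} verified it for a planar model with separated
variables. H.~Ammari, Y.~Gao and J.~Qiu \cite{AGQ} recently constructed
planar media with measurable coefficients and infinitely many gaps. They
announced a three-dimensional example and asked what happens for more
regular coefficients. Upper bounds on gaps were studied by M.~Rechtsman and
S.~Torquato \cite{RT}, and topological restrictions on the position of the
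first gap were found in \cite{CPJS}.

Kuchment's conjecture implies that the lengths $\omega_+^2-\omega_-^2$ of
the gaps of the second order operator $\M^2$ are bounded. For $-\Delta+V$
with bounded $V$ such a bound is obvious. For a general medium with
variable wave speed it was not known, as far as we are aware, even with
$C^\infty$ periodic coefficients. A Weyl law with the sharp remainder gives
only $\omega_+-\omega_-=O(1)$. Wave packets followed for a time $T$ give
$O(1/T)$, and along unstable rays they are controlled only for
$T=O(\ln\omega)$, whereas one needs $T$ of order $\omega$.

We prove that the lengths $\omega_+^2-\omega_-^2$ are bounded for every
isotropic medium with $\eps,\mu\in W^2_\infty(\R^3)$. We also give estimates
for H\"older coefficients, and prove that the gaps of the Lam\'e operator
have bounded lengths. This falls short of Kuchment's conjecture itself:
we do not decide whether a smooth periodic isotropic medium can have
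infinitely many gaps, and we do not claim that our rates are optimal.

The proof has two parts. The first is a substitution which turns the
dependence of $\M^2$ on the impedance $\sqrt{\mu/\eps}$ into a bounded
matrix potential. It is a variant of the reduction to a matrix
Schr\"odinger operator used for the study of absolute continuity by
A.~Morame \cite{Mo}, T.~A.~Suslina \cite{Su}, and N.~Filonov and
A.~Prokhorov \cite{FP}. In geometric language it is Witten's formula
\cite{Wi} in the optical metric. Our unperturbed operator is not the
Laplacian but the square of $(\eps\mu)^{-1/2}\rot$, and for this reason the
potential does not grow with the frequency. The second part is the fact that
$(\eps\mu)^{-1/2}\rot$ has no gaps at all. For smooth coefficients this is
essentially an instance of J.~Roe's index obstruction to gaps of Dirac
operators in odd dimensions \cite{Ro}, see also \cite{VW}. We claim no
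novelty for that principle, but include a direct proof which covers
measurable coefficients. It takes the place of any information about the
rays.

\section{Formulation of results}

Put $H(\rot)=\{u\in L_2(\R^3,\C^3):\rot u\in L_2\}$. The operator
\eqref{02} with the domain $H(\rot)\oplus H(\rot)$ is self-adjoint in
$L_2(\R^3,\C^3,\eps\,dx)\oplus L_2(\R^3,\C^3,\mu\,dx)$. Its spectrum is
symmetric with respect to zero and contains zero. We do not impose the
conditions $\dv(\eps E)=\dv(\mu H)=0$, since they only remove the kernel.

We introduce the refractive index and the impedance,
$$
n=\sqrt{\eps\mu},\qquad Z=\sqrt{\mu/\eps}.
$$
If $n\in W^1_\infty$ and $Z\in W^2_\infty$, we define a Lipschitz vector
field $b$ and bounded real symmetric $(3\times3)$-matrix functions $S$, $V$
by
\begin{equation}
\label{11}
b=\frac{\nabla\ln Z}{2n^2},\qquad
S_{jk}=\partial_jb_k+\partial_kb_j,\qquad
V=S+\bigl(n^2|b|^2-n^{-1}\dv(nb)\bigr)I_3 .
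\end{equation}
For a matrix function, $\|\cdot\|_\infty$ is the essential supremum of the
operator norm. The difference between the largest and the smallest
eigenvalue of a symmetric matrix $S$ is denoted by $\spr S$.

The following theorem is our main result.

\begin{theorem}
\label{t1}
Let $\eps$, $\mu$ satisfy \eqref{01}, and let $n\in W^1_\infty(\R^3)$,
$Z\in W^2_\infty(\R^3)$.

{\rm a)} Every gap of $\M$ satisfies
$$
\omega_+^2-\omega_-^2\le 2\|V\|_\infty+2\|nb\|_\infty^2 .
$$

{\rm b)} Suppose in addition that $V$ is uniformly continuous. Then for each
$\delta>0$ all but finitely many gaps satisfy
$$
\omega_+^2-\omega_-^2\le \sup_{x\in\R^3}\spr S(x)+\delta .
$$
\end{theorem}

In particular, $\omega_+-\omega_-\le C/\omega_+$. For a non-magnetic medium
we have $b=\frac14\nabla(\eps^{-1})$, so $S$ is one half of the Hessian
$\nabla^2(\eps^{-1})$. This gives

\begin{cor}
Let $\mu=1$, and let $\eps\in C^2(\R^3)$ be positive and periodic with
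respect to a lattice of full rank. Then the gaps of $\M^2$ have bounded
lengths. For each $\delta>0$ only finitely many of them are longer than
$$
\frac12\max_x\spr\nabla^2(\eps^{-1})(x)+\delta .
$$
\end{cor}

For $0<\alpha\le1$ let $\mathrm{Lip}_\alpha$ be the space of bounded
functions on $\R^3$ with $|f(x)-f(y)|\le C|x-y|^\alpha$. For $1<\alpha<2$
let it be the space of bounded functions with gradient in
$\mathrm{Lip}_{\alpha-1}$.

\begin{theorem}
\label{t2}
Let $\eps$, $\mu$ satisfy \eqref{01}, and let $Z\in\mathrm{Lip}_\alpha$,
$0<\alpha<2$. If $\alpha>1$, assume also that $n\in\mathrm{Lip}_\alpha$.
Then
$$
\dist(\omega,\sigma(\M))\le C\omega^{1-\alpha},\qquad \omega\ge1 .
$$
\end{theorem}

Note that for $\alpha\le1$ the refractive index is only measurable.

Now consider an isotropic elastic medium with density $\rho$, shear modulus
$G$ and first Lam\'e parameter $\lambda$. We assume that
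\begin{equation}
\label{12}
\rho,\,G\in W^2_\infty(\R^3),\quad \lambda\in W^1_\infty(\R^3),\qquad
\rho,\ G,\ 3\lambda+2G\ \ge c_0>0 .
\end{equation}
The Lam\'e operator $L$ is the self-adjoint operator in
$L_2(\R^3,\C^3,\rho\,dx)$ generated by the form
\begin{equation}
\label{13}
\int_{\R^3}\bigl(\lambda|\dv w|^2+2G|e(w)|^2\bigr)dx,\qquad
w\in H^1(\R^3,\C^3),
\end{equation}
where $e(w)_{jk}=\frac12(\partial_jw_k+\partial_kw_j)$ and
$|e|^2=\sum_{j,k}|e_{jk}|^2$. Its spectral parameter is the square of the
frequency.

\begin{theorem}
\label{t3}
Under conditions \eqref{12} we have
$\sup_{z\ge0}\dist(z,\sigma(L))<\infty$.
\end{theorem}

\begin{rem}
Theorem \ref{t1} depends on the global geometry of $\R^3$. On the unit
sphere $S^3$ the spectrum of $\rot$ is $\{0,\pm2,\pm3,\dots\}$, see
\cite{Ba}. So there the gaps of $\M^2$ have unbounded lengths already for
$\eps=\mu=1$.
\end{rem}

\begin{rem}
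For $n\equiv1$ the matrix $V$ coincides with the potential $W(\eps)$ of
\cite[Section 3]{FP}.
\end{rem}

Below, $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and the inner product of
the unweighted space $L_2(\R^3)$, and $\|\cdot\|_n$, $(\cdot,\cdot)_n$ are
those of $\mathcal H=L_2(\R^3,\C^3,n\,dx)$. The products $a\cdot u$ and
$a\times u$ are bilinear. Repeated indices are summed.

\section{Lemmas}

\begin{lemma}
\label{l21}
{\rm a)} If $u\in H(\rot)$ and $\dv u\in L_2$, then $u\in H^1$ and
$$
\|\nabla u\|^2=\|\rot u\|^2+\|\dv u\|^2 .
$$
If $u\in H(\rot)$ and $g\in H^1$, then $(\rot u,\nabla g)=0$.

{\rm b)} If $b\in W^1_\infty$ and $u\in H^1$ are vector fields, then
\begin{gather*}
\rot(b\times u)=b\dv u-u\dv b+(u\cdot\nabla)b-(b\cdot\nabla)u,\\
b\times\rot u=\nabla(b\cdot u)-u_k\nabla b_k-(b\cdot\nabla)u .
\end{gather*}
\end{lemma}

Part a) follows from the Plancherel theorem, and part b) from the product
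rule.

\begin{lemma}
\label{l22}
Let $\M$ and $\widetilde\M$ be the Maxwell operators with the coefficients
$\eps,\mu$ and $\tilde\eps,\tilde\mu$. Suppose that the functions
$\tilde\eps/\eps$ and $\tilde\mu/\mu$ take values in an interval
$[q_-,q_+]\subset(0,\infty)$. If $\omega\in\sigma(\widetilde\M)$,
$\omega\ge0$, then $\sigma(\M)$ meets $[q_-\omega,q_+\omega]$.
\end{lemma}

\begin{proof}
The two operators have the same domain, the two norms are equivalent, and
$\M=q\widetilde\M$ with
$q=\operatorname{diag}(\tilde\eps/\eps,\tilde\mu/\mu)$. Take a sequence
$F_j$, normalized in the space of $\M$, such that
$(\widetilde\M-\omega)F_j\to0$. With $q_0=(q_++q_-)/2$ we get
$$
(\M-q_0\omega)F_j=\omega(q-q_0)F_j+o(1).
$$
Hence $\dist(q_0\omega,\sigma(\M))\le\omega(q_+-q_-)/2$.
\end{proof}

On $H^1(\R^3,\C^3\oplus\C)$ we consider the standard elliptic extension of
the operator $\rot$,
$$
D\begin{pmatrix}u\\ f\end{pmatrix}
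=\begin{pmatrix}\rot u+\nabla f\\ -\dv u\end{pmatrix}.
$$
The next lemma contains the topological part of the argument. The auxiliary
operator in its proof is of the type studied by C.~Callias \cite{Ca}; compare
also the spectral localizer of \cite{LS}.

\begin{lemma}
\label{l23}
Let $W$ be a bounded measurable Hermitian $(4\times4)$-matrix function, and
let $t>0$. There is $\Psi\in H^1(\R^3,\C^4)$ such that
\begin{equation}
\label{21}
\|\Psi\|=1,\qquad \|(D+W)\Psi\|^2+t^2\bigl\||x|\Psi\bigr\|^2\le3t .
\end{equation}
\end{lemma}

\begin{proof}
1) We have $D=J_k\partial_k$, where
$J_k(u,f)=(e_k\times u+fe_k,\,-u_k)$. The real antisymmetric matrices $J_k$
represent left multiplication by the imaginary quaternion units. Thus
$\alpha_k=iJ_k$ are Hermitian and satisfy the same relations as the Pauli
matrices $\sigma_k$. In a suitable orthonormal basis
$\alpha_k=\sigma_k\oplus\sigma_k$. Moreover, $D=-i\alpha_k\partial_k$ and
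$D^2=-\Delta$.

We pass to functions with values in $\C^4\otimes\C^2$, letting $D$ and $W$
act on the first factor. Put
$$
X=I_4\otimes x_k\sigma_k,\qquad \Gamma=\alpha_k\otimes\sigma_k .
$$
The matrix $\sigma_k\otimes\sigma_k$ equals $1$ on symmetric tensors and
$-3$ on antisymmetric ones. So $\Gamma$ has the eigenvalue $1$ of
multiplicity six and the eigenvalue $-3$ of multiplicity two. We have
$X^2=|x|^2$, $[D,X]=-i\Gamma$ and $[W,X]=0$. Therefore
\begin{equation}
\label{22}
\|(D+W+itX)\Phi\|^2
=\|(D+W)\Phi\|^2+t^2\bigl\||x|\Phi\bigr\|^2+t(\Gamma\Phi,\Phi).
\end{equation}
This holds for $\Phi\in C_0^\infty$, and by density on the space
$\mathcal B=\{\Phi\in H^1:|x|\Phi\in L_2\}$ with its natural norm.

2) Consider the bounded operators $Q_\pm=D\pm itX:\mathcal B\to L_2$. Their
products are shifted harmonic oscillators:
$$
Q_-Q_+=-\Delta+t^2|x|^2+t\Gamma,\qquad
Q_+Q_-=-\Delta+t^2|x|^2-t\Gamma .
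$$
The scalar oscillator has the simple lowest eigenvalue $3t$. Hence the first
product is non-negative and has a two-dimensional kernel. By \eqref{22} with
$W=0$, this is also the kernel of $Q_+$. The second product is bounded below
by $2t$, so it is invertible. Since $Q_-$ maps the domain of the oscillator
into $\mathcal B$, the operator $Q_+$ is surjective. Thus $Q_+$ is a
Fredholm operator of index $2$.

3) The embedding $\mathcal B\subset L_2$ is compact. Hence $Q_++W$ also has
index $2$, and its kernel contains some $\Phi\ne0$. By \eqref{22},
$$
\|(D+W)\Phi\|^2+t^2\bigl\||x|\Phi\bigr\|^2\le3t\|\Phi\|^2 .
$$
Write $\Phi$ as a pair of $\C^4$-valued functions. Both sides split into
sums over this pair, so at least one non-zero member of the pair satisfies
the same inequality. After normalization it gives $\Psi$.
\end{proof}

\section{The weighted curl operator}

Let $n$ be a measurable function bounded above and below by positive
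constants. The operator
$$
R=n^{-1}\rot
$$
with the domain $H(\rot)$ is self-adjoint in $\mathcal H$.

\begin{theorem}
\label{t31}
The spectrum of $R$ contains $(0,\infty)$.
\end{theorem}

\begin{proof}
Fix $\omega>0$. We first show that for every $t>0$ there are
$u\in H(\rot)$ with $\dv(nu)\in L_2$ and $g\in H^1$ such that
\begin{equation}
\label{31}
\begin{gathered}
\|u\|^2+\|ng\|^2=1,\\
\|\rot u-\omega nu+n\nabla g\|^2+\|ng-n^{-1}\dv(nu)\|^2\le3t .
\end{gathered}
\end{equation}

1) Let $n$ be Lipschitz. The matrix function defined by
$$
W\begin{pmatrix}u\\ f\end{pmatrix}
=\begin{pmatrix}-\omega nu-f\nabla\ln n\\ f-u\cdot\nabla\ln n\end{pmatrix}
$$
is bounded and Hermitian, and
$$
(D+W)\begin{pmatrix}u\\ ng\end{pmatrix}
=\begin{pmatrix}\rot u-\omega nu+n\nabla g\\ ng-n^{-1}\dv(nu)\end{pmatrix}.
$$
Lemma \ref{l23} gives \eqref{31}, together with the bound
\begin{equation}
\label{32}
\int|x|^2\bigl(|u|^2+n^2|g|^2\bigr)dx\le 3/t .
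\end{equation}

2) For measurable $n$, take mollifications $n_j$ which converge to $n$
almost everywhere and obey the same two-sided bounds. Let $u_j,g_j$ be given
by step 1) for $n_j$, with $t$ fixed. By \eqref{31} the sequences $u_j$,
$g_j$, $\dv(n_ju_j)$ and $n_j^{-1}\rot u_j+\nabla g_j$ are bounded in $L_2$.
The two terms of the last expression are orthogonal in $L_2(n_j\,dx)$, so
each of them is bounded. Passing to a subsequence, we may assume that
$u_j\to u$ weakly in $H(\rot)$ and $g_j\to g$ weakly in $H^1$.

Multiplication by uniformly bounded functions converging almost everywhere
preserves both weak and strong convergence in $L_2$. Hence $n_ju_j\to nu$
and $\dv(n_ju_j)\to\dv(nu)$ weakly in $L_2$. We use the div-curl lemma
\cite{Mu}: if $v_j\to v$, $u_j\to u$ weakly in $L_2$, and $\dv v_j$,
$\rot u_j$ are bounded in $L_2$, then
$v_j\cdot\overline{u_j}\to v\cdot\overline u$ in the sense of distributions.
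With $v_j=n_ju_j$ and the uniform bound \eqref{32} it gives
$\int n_j|u_j|^2dx\to\int n|u|^2dx$. So the weakly convergent sequence
$n_j^{1/2}u_j$ converges strongly, and $u_j\to u$ in $L_2$. Also $g_j\to g$
in $L_2$, by the Rellich theorem and \eqref{32}. The equality in \eqref{31}
therefore passes to the limit. So does the inequality, by weak lower
semicontinuity of the norm.

3) Suppose that $\omega\notin\sigma(R)$, and let $t\to0$. By \eqref{31} the
functions
$$
h=(R-\omega)u+\nabla g,\qquad k=n^2g-\dv(nu)
$$
are $O(\sqrt t)$ in $L_2$. Denote by $u_0$, $h_0$ the orthogonal projections
of $u$, $h$ onto $\ker R$ in $\mathcal H$. Since $\nabla g\in\ker R$,
$$
(R-\omega)(u-u_0)=h-h_0,\qquad \nabla g=\omega u_0+h_0 .
$$
The first equality gives $\|u-u_0\|_n=O(\sqrt t)$. The second one gives
$$
(k,g)=\|ng\|^2+(u,\nabla g)_n=\|ng\|^2+\omega\|u_0\|_n^2+(u_0,h_0)_n ,
$$
whence $\|ng\|^2+\omega\|u_0\|_n^2=O(\sqrt t)$. Thus both $u$ and $ng$ tend
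to zero, which contradicts their normalization.
\end{proof}

\begin{cor}
\label{c32}
Let $n,\theta\in W^1_\infty$ be bounded below by positive constants. There
is a sequence $u_j\in H^1$ with $\|u_j\|_n=1$, $Ru_j\in H(\rot)$ and
$\dv(n\theta u_j)=0$, such that
\begin{equation}
\label{33}
Ru_j-\theta u_j\to0,\qquad
R^2u_j-\theta^2u_j-n^{-1}\nabla\theta\times u_j\to0\qquad\text{in }L_2 .
\end{equation}
\end{cor}

\begin{proof}
By Theorem \ref{t31} with the weight $n\theta$, the point $1$ belongs to the
spectrum of $\widetilde R=(n\theta)^{-1}\rot$. For $j\ge2$ choose $u_j$ with
$\|u_j\|_n=1$ in the spectral subspace of $\widetilde R$ corresponding to
$(1-1/j,1+1/j)$. Then $\widetilde Ru_j-u_j\to0$ and
$\widetilde R^2u_j-u_j\to0$. Since $u_j$ lies in the range of
$\widetilde R$, we have $\dv(n\theta u_j)=0$. Hence $\dv u_j\in L_2$, and
$u_j\in H^1$ by Lemma \ref{l21}~a). Finally,
$$
Ru_j=\theta\widetilde Ru_j\in H(\rot),\qquad
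R^2u_j=\theta^2\widetilde R^2u_j+n^{-1}\nabla\theta\times\widetilde Ru_j .
\qedhere
$$
\end{proof}

\section{Transformation of the Maxwell operator}

Put $\varphi=\frac12\ln Z$, so that $\eps=ne^{-2\varphi}$ and
$\mu=ne^{2\varphi}$. Suppose that $Z\in W^1_\infty$. In $\mathcal H$ we
define
$$
Ku=n^{-1}\nabla\varphi\times u,\qquad B=R+K,\qquad A=B^*B .
$$
The operator $K$ is bounded and skew-adjoint. Hence $B$ is closed on
$H(\rot)$ and $B^*=R-K$.

\begin{lemma}
\label{l41}
Let $Z\in W^1_\infty$. Then $\M$ is unitarily equivalent to the operator
\begin{equation}
\label{41}
\begin{pmatrix}0&iB^*\\ -iB&0\end{pmatrix}
\end{equation}
in $\mathcal H\oplus\mathcal H$, and $\sigma(\M^2)=\sigma(A)$. Moreover,
\begin{equation}
\label{42}
\dist(\omega,\sigma(\M))\le\|n^{-1}\nabla\varphi\|_\infty,\qquad
\omega\in\R .
\end{equation}
\end{lemma}

\begin{proof}
The substitution $E=e^{\varphi}u$, $H=e^{-\varphi}v$ is unitary, and
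$$
e^{\varphi}\mu^{-1}\rot(e^{\varphi}u)=(R+K)u,\qquad
e^{-\varphi}\eps^{-1}\rot(e^{-\varphi}v)=(R-K)v .
$$
This gives \eqref{41}. The square of \eqref{41} is $B^*B\oplus BB^*$. The two
summands have the same non-zero spectrum, and $\ker B\ne\{0\}$, so
$\sigma(\M^2)=\sigma(A)$. If $K$ is replaced by zero, \eqref{41} becomes
unitarily equivalent to $R\oplus(-R)$, whose spectrum is $\R$ by Theorem
\ref{t31}. The remaining term is self-adjoint and has norm $\|K\|$, which
proves \eqref{42}.
\end{proof}

To improve on \eqref{42} we pass to the second order operator. The
difference $A-R^2$ contains first derivatives, but they can be collected
into a divergence and an element of $\ker B$.

\begin{lemma}
\label{l42}
Let $n\in W^1_\infty$, $Z\in W^2_\infty$. Let $u\in H^1$ and
$Ru\in H(\rot)$. Then $u$ belongs to the domain of $A$, and
\begin{equation}
\label{43}
Au=R^2u+Vu+n^{-1}\dv(nu)\,b-e^{-\varphi}\nabla(e^{\varphi}\,b\cdot u),
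\end{equation}
where $b$ and $V$ are given by \eqref{11}. The last term lies in $\ker B$.
\end{lemma}

\begin{proof}
We have $\nabla\varphi=n^2b$ and $Ku=b\times(nu)\in H^1$. So
$Bu\in H(\rot)$, and
$$
Au=R^2u+RKu-KRu-K^2u .
$$
By Lemma \ref{l21} b),
\begin{align*}
RKu&=n^{-1}\dv(nu)\,b-n^{-1}\dv(nb)\,u+(u\cdot\nabla)b-(b\cdot\nabla)u,\\
KRu&=b\times\rot u=\nabla(b\cdot u)-u_k\nabla b_k-(b\cdot\nabla)u .
\end{align*}
In the difference the terms $(b\cdot\nabla)u$ cancel, and
$(u\cdot\nabla)b+u_k\nabla b_k=Su$. Next,
$$
-K^2u=-n^2\,b\times(b\times u)=n^2|b|^2u-(b\cdot u)\nabla\varphi .
$$
The sum of these expressions is \eqref{43}. The last assertion follows from
the formula $Bv=n^{-1}e^{-\varphi}\rot(e^{\varphi}v)$.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}

\begin{proof}[Proof of Theorem \ref{t1}]
Put $\kappa=\|K\|=\|nb\|_\infty$. Let $s\in W^1_\infty$ be a real function,
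and let $\omega>0$, $\omega^2>\|s\|_\infty$. We apply Corollary \ref{c32}
with
$$
\theta=(\omega^2-s)^{1/2}.
$$
For the resulting sequence,
$n^{-1}\dv(nu_j)=-\theta^{-1}\nabla\theta\cdot u_j$.

Let $P$ be the orthogonal projection onto $(\ker B)^\perp$ in $\mathcal H$.
It commutes with $A$ and annihilates the last term of \eqref{43}. By
\eqref{33} and \eqref{43}, as $j\to\infty$,
\begin{equation}
\label{51}
(A-\omega^2)Pu_j=P(V-s+Y)u_j+o(1),
\end{equation}
where $Y$ is the matrix function defined by
$$
Yu=n^{-1}\nabla\theta\times u-\theta^{-1}(\nabla\theta\cdot u)\,b .
$$

We need a lower bound for $Pu_j$. Since $R=B^*+K$ and $(I-P)B^*=0$, the
first relation in \eqref{33} gives
$$
\omega(I-P)u_j=(I-P)(K+\omega-\theta)u_j+o(1).
$$
Hence $\|Pu_j\|_n^2\ge1-\gamma^2+o(1)$, where
$\gamma=\omega^{-1}(\kappa+\|\omega-\theta\|_\infty)$. If $\gamma<1$, then
\eqref{51} and the spectral theorem yield
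\begin{equation}
\label{52}
\dist(\omega^2,\sigma(A))\le
\frac{\|V-sI_3\|_\infty+\|Y\|_\infty}{\sqrt{1-\gamma^2}} .
\end{equation}

a) Take $s=0$. Then $Y=0$ and $\gamma=\kappa/\omega$. Put
$m=\|V\|_\infty+\kappa^2$. For $\omega^2>m$ we have $\gamma<1$ and
$\|V\|_\infty=m-\kappa^2\le m(1-\gamma^2)$, so the right-hand side of
\eqref{52} does not exceed $m$. For $\omega^2\le m$ the distance is at most
$m$ as well, because $0\in\sigma(A)$. Thus every point of $[0,\infty)$ is
within $m$ of $\sigma(A)=\sigma(\M^2)$. This gives
$\omega_+^2-\omega_-^2\le2m$.

b) Let $s_0(x)$ be the half-sum of the largest and the smallest eigenvalue
of $V(x)$. The matrices $V$ and $S$ differ by a scalar one, so
$\|V-s_0I_3\|_\infty=\frac12\sup\spr S$. The function $s_0$ is bounded and
uniformly continuous. Fix $s\in W^1_\infty$ with
$\|s-s_0\|_\infty\le\delta/4$. As $\omega\to\infty$, the quantities
$\|\omega-\theta\|_\infty$ and $\|\nabla\theta\|_\infty$ are $O(1/\omega)$,
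and hence so are $\gamma$ and $\|Y\|_\infty$. By \eqref{52}, for all large
$\omega$,
$$
2\dist(\omega^2,\sigma(\M^2))\le\sup\spr S+\delta .
$$
Consequently, the gaps of $\M^2$ longer than $\sup\spr S+\delta$ have their
midpoints in a bounded interval. They are disjoint and longer than
$\delta$, so there are finitely many of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $h=1/\omega\le1$. Denote by $\varphi_h$ the convolution of $\varphi$
with a smooth, even, non-negative, compactly supported mollifier of scale
$h$. Then $\|\varphi-\varphi_h\|_\infty\le Ch^\alpha$.

If $\alpha\le1$, let $\widetilde\M$ correspond to the index $n$ and the
impedance $e^{2\varphi_h}$. Since
$\|\nabla\varphi_h\|_\infty\le Ch^{\alpha-1}$, estimate \eqref{42} gives a
point $\omega'\in\sigma(\widetilde\M)$, $\omega'\ge0$, with
\begin{equation}
\label{53}
|\omega'-\omega|\le C\omega^{1-\alpha}.
\end{equation}

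If $\alpha>1$, we also replace $n$ by its mollification $n_h$. Then
$\|n-n_h\|_\infty\le Ch^\alpha$, the gradients of $n_h$ and $\varphi_h$ are
bounded uniformly in $h$, and $\|\nabla^2\varphi_h\|_\infty\le
Ch^{\alpha-2}$. For this medium the number $m$ from the previous proof is at
most $C\omega^{2-\alpha}$. So there is $\omega'\in\sigma(\widetilde\M)$,
$\omega'\ge0$, with $|\omega'^2-\omega^2|\le C\omega^{2-\alpha}$, and
\eqref{53} holds again.

In both cases $\tilde\eps/\eps$ and $\tilde\mu/\mu$ differ from $1$ by at
most $C\omega^{-\alpha}$, and $\omega'\le C\omega$. By Lemma \ref{l22},
$\dist(\omega',\sigma(\M))\le C\omega^{1-\alpha}$. Together with \eqref{53}
this proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{t3}}

We compare shear waves with electromagnetic waves in the medium
\begin{equation}
\label{61}
\eps=\rho,\qquad\mu=G^{-1}.
\end{equation}
This medium satisfies the assumptions of Theorem \ref{t1} a). It is
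therefore enough to bound
$$
d=\dist(\omega^2,\sigma(L))
$$
uniformly in $\omega\in\sigma(\M)$, $\omega\ge0$. Substituting dilations of
a fixed test function into \eqref{13}, we see that $0\in\sigma(L)$. Hence
$d\le\omega^2$, and we may assume that $\omega\ge2$ and $d>0$. All constants
below depend only on $\rho$, $G$ and $\lambda$.

1) The operator $\rho^{-1}\rot G\rot$ in $L_2(\rho\,dx)$ is the electric
block of $\M^2$. It is unitarily equivalent to $A$, so $\omega^2$ lies in
its spectrum. Take $E$ with $\|E\|=1$ in its spectral subspace for the
interval $[\omega^2-1,\omega^2+1]$. Then
\begin{equation}
\label{62}
\rot(G\rot E)=\omega^2\rho E+r,\quad \|r\|\le C,\qquad
\dv(\rho E)=0,\qquad\|\rot E\|\le C\omega .
\end{equation}
In particular $\dv E=-E\cdot\nabla\ln\rho$, and
$\|\nabla E\|\le C\omega$ by Lemma \ref{l21}~a). From
$$
\Delta E=-\nabla(E\cdot\nabla\ln\rho)-G^{-1}\rot(G\rot E)
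+G^{-1}\nabla G\times\rot E
$$
we conclude that $E\in H^2$ and
\begin{equation}
\label{63}
\|\Delta E+\omega^2\rho G^{-1}E\|\le C\omega .
\end{equation}

2) By \eqref{12} and the Korn inequality in $\R^3$, the form \eqref{13} is
bounded below by $c\|\nabla w\|^2$ with $c>0$. Its coefficients are
Lipschitz, so the method of difference quotients shows that the domain of
$L$ is $H^2$, with $\|w\|_{H^2}\le C(\|Lw\|+\|w\|)$. Put
$$
w=(L-\omega^2)^{-1}E .
$$
Using $Lw=\omega^2w+E$, the bound $d\le\omega^2$ and interpolation, we get
\begin{equation}
\label{64}
\|w\|_{H^l}\le C\omega^l/d,\qquad l=0,1,2 .
\end{equation}

The $k$-th component of $-\rho Lw$ equals
$$
\partial_k(\lambda\dv w)+\partial_j\bigl(G(\partial_jw_k-\partial_kw_j)\bigr)
+2\partial_j(G\partial_kw_j).
$$
The middle term is the $k$-th component of $-\rot(G\rot w)$, and
$$
\partial_j(G\partial_kw_j)=\partial_k(G\dv w+w\cdot\nabla G)
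-\partial_kG\,\dv w-w_j\partial_j\partial_kG .
$$
So the equation for $w$ takes the form
\begin{equation}
\label{65}
\rot(G\rot w)-\omega^2\rho w-\nabla p+f=\rho E,
\end{equation}
where
$$
p=(\lambda+2G)\dv w+2w\cdot\nabla G,\qquad
f=2(\dv w)\nabla G+2(\nabla^2G)w .
$$
By \eqref{64},
\begin{equation}
\label{66}
\|p\|+\|f\|\le\frac{C\omega}{d},\qquad
\|\nabla p\|\le\frac{C\omega^2}{d},\qquad
\Bigl\|\dv w-\frac{p}{\lambda+2G}\Bigr\|\le\frac Cd .
\end{equation}

3) We take the inner product of \eqref{65} with $E$ and integrate by parts.
In view of \eqref{62}, \eqref{64} and \eqref{66},
\begin{equation}
\label{67}
(\rho E,E)=(w,r)+(p,\dv E)+(f,E)=(p,\,a\cdot E)+O(1/d),
\end{equation}
where
$$
a=\frac{2\nabla G}{\lambda+2G}-\nabla\ln\rho\in W^1_\infty .
$$
The Cauchy inequality bounds $(p,a\cdot E)$ only by $C\omega/d$. We gain a
factor of $\omega$ from the fact that pressure and shear waves have
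different speeds.

4) Let $\beta\in W^1_\infty$ be a real vector field, and put
$\chi=\beta\cdot E$. Then $\|\chi\|\le C$ and $\|\nabla\chi\|\le C\omega$;
in this step the constants also depend on $\beta$. We compute
$(\nabla p,\nabla\chi)$ in two ways.

First, we take the inner product of \eqref{65} with $\nabla\chi$. The fields
$\rot(G\rot w)$ and $\rho E$ are orthogonal to gradients. Hence, by
\eqref{64} and \eqref{66},
$$
(\nabla p,\nabla\chi)=\omega^2(\dv(\rho w),\chi)+(f,\nabla\chi)
=\omega^2\Bigl(\frac{\rho p}{\lambda+2G},\chi\Bigr)+O(\omega^2/d).
$$
Second, integration by parts gives
$$
(\nabla p,\nabla\chi)=(\partial_jp,\ \partial_j\beta\cdot E)
-(p,\ \partial_j\beta\cdot\partial_jE)-(p,\ \beta\cdot\Delta E).
$$
By \eqref{66} the first two terms are $O(\omega^2/d)$. Applying \eqref{63}
to the third one, we obtain
$$
(\nabla p,\nabla\chi)
=\omega^2\Bigl(\frac{\rho p}{G},\chi\Bigr)+O(\omega^2/d).
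$$
Comparison of the two expressions shows that
\begin{equation}
\label{68}
(p,\ \tau\beta\cdot E)=O(1/d),\qquad
\tau=\frac{\rho}{G}-\frac{\rho}{\lambda+2G}
=\frac{\rho(\lambda+G)}{G(\lambda+2G)} .
\end{equation}

5) Since $3(\lambda+G)=(3\lambda+2G)+G\ge2c_0$, the Lipschitz function
$\tau$ is bounded below by a positive constant. We may thus take
$\beta=a/\tau$ in \eqref{68}. Now \eqref{67} gives
$c_0\le(\rho E,E)\le C/d$. So $d$ is bounded independently of $\omega$, which
completes the proof of Theorem \ref{t3}. \qed

\end{document}
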